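\documentclass[11pt,a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\C}{\operatorname{C}}
\newcommand{\Z}{\operatorname{Z}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
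\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Normal complements and principal blocks via the Tits building}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\ell$ be an odd prime. Ruhstorfer and Schaeffer Fry recently completed the proof that a finite group has a normal $\ell$-complement exactly when $\ell$ divides the degree of each nonlinear irreducible character in its principal $\ell$-block with values in the $\ell$th cyclotomic field. We give a short proof of the step that they supplied, which is the extension condition of Lyons--Mart\'inez--Navarro--Tiep for groups of Lie type in characteristic other than $\ell$. It consists of two counting arguments modulo $\ell$ on the Tits building.
\end{abstract}

\maketitle

\section{Introduction}

The degrees and fields of values of a few irreducible characters often suffice to detect normal structure in a finite group. A classical instance is Thompson's theorem \cite{Th70} that a group has a normal $\ell$-complement if the prime $\ell$ divides the degree of each of its nonlinear irreducible characters.

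Navarro and Tiep \cite{NT10} showed that only the characters with values in the $\ell$th cyclotomic field need to be tested. Lyons, Mart\'inez, Navarro and Tiep \cite{LMNT} then asked for a version for the principal block, where the converse is also true. They proved it for $\ell=2$ and reduced the odd case to a condition on simple groups. The verification of that condition was completed by Ruhstorfer and Schaeffer Fry, who thereby obtained the following result \cite[Thm.~A]{RSF26}. Here $\QQ_n$ is the $n$th cyclotomic field and $B_0(G)$ is the principal $\ell$-block of $G$.

\begin{theo}\label{thm:main}
Let $G$ be a finite group and $\ell$ an odd prime divisor of $|G|$. Then $G$ has a normal $\ell$-complement if and only if every nonlinear $\QQ_\ell$-valued character in $\Irr(B_0(G))$ has degree divisible by $\ell$.
\end{theo}

Our aim is a simpler proof of Theorem~\ref{thm:main}. We take from \cite{LMNT} the same input as \cite{RSF26} does (see Theorem~\ref{thm:lmnt}). What remains is the case left open in \cite{LMNT}, which occupies Sections~3--6 of \cite{RSF26}:

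\begin{theo}\label{thm:lie}
Let $S$ be a simple group of Lie type in characteristic $p$, the Tits group included, and let $\ell\neq p$ be an odd prime dividing $|S|$. Then there is a nonlinear $\varphi\in\Irr(B_0(S))$ such that $\ell\nmid\varphi(1)\,|\Aut(S):\Aut(S)_\varphi|$ and $\varphi$ extends to a $\QQ_\ell$-valued character in $B_0(\Aut(S)_\varphi)$.
\end{theo}

The choice of characters is that of Ruhstorfer and Schaeffer Fry. They use semisimple characters, extended by means of the Gelfand--Graev character and Alvis--Curtis duality, and they turn to the Steinberg character when these are not enough. This builds on work of Hiss \cite{Hi90} on blocks and of Sp\"ath \cite{Sp12} on extensions. The difficulty is to place an extension with the right field of values in the principal block. For this, \cite{RSF26} lifts the duality to a derived equivalence of a group extended by automorphisms, compares the lift with the theory of disconnected reductive groups of Digne--Michel \cite{DM94}, and studies Dade's ramification group. The extensions to the $\ell$-part and the $\ell'$-part of the automorphism group are then glued together. Types $\mathrm A$, $\mathrm D_4$, $\mathrm E_6$ and the Suzuki and Ree groups require arguments of their own.

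We avoid these steps by not prescribing the semisimple character. The duality complex of Deligne--Lusztig \cite{DL82} is a subcomplex of the oriented chains of the building, so the whole of $\Aut(S)$ acts on it. It yields a rational-valued generalized character of $\Aut(S)$ in which, after a twist by a sign character, the trivial character has multiplicity $\pm1$. By block orthogonality, its principal block part has degree divisible by $\ell$. This forces a second constituent with the required degree, field of values and block. The argument is the same for all types. Counts of this kind go back to \cite{Th70}, and a similar use of a Galois $\ell$-group appears in \cite[Thm.~4.1]{LMNT}.

The character found in this way proves Theorem~\ref{thm:lie} unless $S$ has an outer diagonal automorphism of order $\ell$. In that case we use the Steinberg character, whose description through the building (see \cite{CLT80}) and whose rational extension (see \cite{Sc92}) are well known. A count of fixed simplices determines the block. We use no result of \cite{RSF26}, and we make no claim about the theorems on derived equivalences and unipotent blocks proved there.

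Section~\ref{sec:prelim} contains the reduction theorem and standard facts on blocks and on groups of Lie type. The complex is described in Section~\ref{sec:building}. We apply it to semisimple characters in Section~\ref{sec:semisimple} and to the Steinberg character in Section~\ref{sec:steinberg}. Theorems~\ref{thm:main} and~\ref{thm:lie} are proved in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

We follow \cite{Is76} for characters and \cite{Na98} for blocks. Throughout, $\ell$ is an odd prime and blocks are $\ell$-blocks. We write $g_\ell$ for the $\ell$-part of a group element $g$, and $X_\theta$ for the stabilizer of a character $\theta$ in a group $X$. Congruences between algebraic integers are taken modulo a fixed maximal ideal containing $\ell$.

\subsection{The reduction to simple groups}

\begin{definition}[{\cite[Def.~3.1]{LMNT}}]\label{def:star}
A nonabelian simple group $S$ of order divisible by $\ell$ satisfies \emph{condition $(\star)$} for $(\QQ_\ell,\ell)$ if $\Irr(B_0(S))$ contains an $\Aut(S)$-orbit of $\ell'$-size whose members $\varphi$ are nonlinear, have $\ell'$-degree, and extend to $\QQ_\ell$-valued characters in $B_0(\Aut(S)_\varphi)$.
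\end{definition}

\begin{theorem}[Lyons--Mart\'inez--Navarro--Tiep]\label{thm:lmnt}
\leavevmode
\begin{enumerate}
\item If all nonabelian simple groups of order divisible by $\ell$ satisfy $(\star)$ for $(\QQ_\ell,\ell)$, then Theorem~\ref{thm:main} holds for $\ell$.
\item Condition $(\star)$ for $(\QQ_\ell,\ell)$ is satisfied by the simple groups of Lie type in characteristic $\ell$, and by the alternating and sporadic simple groups of order divisible by $\ell$.
\end{enumerate}
\end{theorem}

Part (1) is \cite[Thm.~E]{LMNT}. Part (2) is \cite[Props.~3.6, 3.7]{LMNT}, together with the check of the sporadic groups reported in the introduction of that paper.

\subsection{Principal blocks}

For a finite group $X$, let $\delta_X$ be the characteristic function of its set of $\ell$-regular elements. We need the following facts.
\begin{enumerate}
\item[(B1)] A character $\chi\in\Irr(X)$ lies in $B_0(X)$ if and only if $\langle\chi,\delta_X\rangle\neq0$ \cite[Thm.~3.19, Cor.~3.25]{Na98}. In particular, $\Irr(B_0(X))$ is stable under Galois automorphisms and under $\Aut(X)$.
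\item[(B2)] If $g_\ell$ and $h_\ell$ are not conjugate in $X$, then $\sum_{\chi\in\Irr(B_0(X))}\overline{\chi(g)}\chi(h)=0$ \cite[Cor.~5.11]{Na98}.
\item[(B3)] If $N\lhd X$, then $\Irr(B_0(N))$ is the set of irreducible characters of $N$ lying under some character of $B_0(X)$ \cite[Thms.~9.2, 9.4]{Na98}.
\end{enumerate}

\begin{lemma}\label{lem:count}
Let $x\in X$ have order $\ell$, and let $\Xi$ be a generalized character of $X$ which vanishes at every element whose $\ell$-part is conjugate to $x$. Then
\[
\sum_{\chi\in\Irr(B_0(X))}\langle\Xi,\chi\rangle\chi(1)\equiv0\pmod\ell.
\]
\end{lemma}

\begin{proof}
Put $\Xi_0=\sum_{\chi\in\Irr(B_0(X))}\langle\Xi,\chi\rangle\chi$. By the hypothesis and (B2),
\[
\Xi_0(x)=\frac1{|X|}\sum_{g\in X}\Xi(g)\sum_{\chi\in\Irr(B_0(X))}\overline{\chi(g)}\chi(x)=0.
\]
Since $x$ is an $\ell$-element, $\Xi_0(1)\equiv\Xi_0(x)$.
\end{proof}

\begin{lemma}\label{lem:central}
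Let $R$ be an $\ell$-subgroup of $X$. If $\chi\in\Irr(X)$ has $\ell'$-degree and $\chi(g)\equiv\chi(1)$ for all $g\in\C_X(R)$, then $\chi$ lies in $B_0(X)$.
\end{lemma}

\begin{proof}
We need $|K|\chi(g)/\chi(1)\equiv|K|$ for every conjugacy class $K$ and $g\in K$. If $\ell$ divides $|K|$, both sides are congruent to $0$. Otherwise $K$ meets $\C_X(R)$, and the hypothesis applies.
\end{proof}

\subsection{Groups of Lie type}\label{sec:lie}

From now on, $\bG$ is a simple algebraic group of adjoint type in characteristic $p\ne\ell$, with a Steinberg endomorphism $F$, and $G=\bG^F$. Suzuki and Ree groups are allowed. Fix an $F$-stable maximal torus $\bT$ in an $F$-stable Borel subgroup $\bB=\bU\bT$, and put $T=\bT^F$ and $U=\bU^F$.

Let $E\leq\Aut(G)$ be the group of field and graph automorphisms, including the exceptional graph automorphisms when they exist. Its elements are restrictions of bijective endomorphisms of $\bG$ that commute with $F$, stabilize $\bT$ and $\bB$, and permute the simple root subgroups. We set
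\[
A=G\rtimes E.
\]
If $S=\mathrm O^{p'}(G)$ is simple, then $\Aut(S)=A$ and $G/S$ is an abelian $p'$-group \cite[Sec.~2.5]{GLS98}. Every simple group of Lie type arises in this way for some $p$, except the Tits group $S={}^2\mathrm F_4(2)'$. For the latter we take $G={}^2\mathrm F_4(2)$, so that $\Aut(S)=A=G$ and $|G:S|=2$.

Let $G^*$ be the finite group dual to $G$. The Lusztig series $\cE(G,s)$, indexed by the semisimple classes $(s)$ of $G^*$, partition $\Irr(G)$. The series $\cE(G,s)$ consists of the constituents of the Deligne--Lusztig characters $R^\bG_{\bT'}(\lambda)$ attached to $s$, and each such $\lambda$ has the same order as $s$. We write $D_G$ for Alvis--Curtis duality.

The Gelfand--Graev character is $\Gamma=\Ind_U^G(\psi)$, where $\psi$ is a nondegenerate linear character of $U$. Nondegenerate means that $\psi$ comes from the $F$-fixed points of the quotient of $\bU$ by the nonsimple root subgroups, and is nontrivial on the direct factor belonging to each $F$-orbit of simple roots. The set of nondegenerate characters is thus stable under $TE$ and under Galois automorphisms.

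Since $\Z(\bG)=1$, the following statements hold. For the first two see \cite[Secs.~8.1--8.4]{Ca85} or \cite[Sec.~10]{DL76}, and for the third see \cite[Sec.~2.5]{GM20}.
\begin{enumerate}
\item[(L1)] The group $T$ acts simply transitively on the nondegenerate characters of $U$.
\item[(L2)] The character $\Gamma$ is multiplicity-free. Up to signs, $D_G$ maps its constituents bijectively onto the \emph{semisimple} characters $\chi_s\in\cE(G,s)$, one for each class $(s)$. Each $\chi_s$ is a rational linear combination of the Deligne--Lusztig characters attached to $s$, and so has values in $\QQ_{o(s)}$. Moreover, $\chi_1=1_G$ and $\chi_s(1)=|G^*:\C_{G^*}(s)|_{p'}$.
\item[(L3)] Each $\mu\in\Irr(G/\mathrm O^{p'}(G))$ lies in $\cE(G,z)$ for some $z\in\Z(G^*)$ of the same order as $\mu$.
\end{enumerate}

The next lemma is a special case of a theorem of Brou\'e--Michel \cite{BM89}. We recall the argument, which applies to any Steinberg endomorphism.

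\begin{lemma}\label{lem:BM}
If $\theta\in\Irr(B_0(G))$ lies in $\cE(G,s)$, then $s$ is an $\ell$-element.
\end{lemma}

\begin{proof}
The value $\delta_G(g)$ depends only on the semisimple part of $g$. Hence the character formula gives $\delta_G\cdot R^\bG_{\bT'}(1)=R^\bG_{\bT'}(\delta_{\bT'^F})$ for each $F$-stable maximal torus $\bT'$. Now $1_G$ is a linear combination of the $R^\bG_{\bT'}(1)$, and $\delta_{\bT'^F}$ is a linear combination of characters of $\ell$-power order. So $\delta_G$ is a linear combination of characters $R^\bG_{\bT'}(\lambda)$ with $\lambda$ of $\ell$-power order. By (B1), $\theta$ occurs in one of them.
\end{proof}

\section{The building and automorphisms}\label{sec:building}

The building of $G$ is the simplicial complex whose vertices are the maximal parabolic subgroups of $G$, and in which a set of vertices is a simplex when its intersection is parabolic. Its simplices correspond to the parabolic subgroups $Q=\bQ^F$, with the empty simplex corresponding to $G$. Each $Q$ has a type $J$, which is a subset of the simple reflections of the $BN$-pair. Let $U_Q$ be the group of $F$-fixed points of the unipotent radical of $\bQ$.

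The group $A$ acts on the building, and hence on its augmented complex $\cC$ of oriented chains over $\CC$. We have $\cC=\bigoplus_Q\cC_Q$, where $\cC_Q$ is the line spanned by either orientation of the simplex $Q$. We put $\cC_Q$ in degree $|J|$, so that the boundary map raises degrees by one. For a finite-dimensional $\CC G$-module $V$, define
\[
\cC(V)=\bigoplus_Q\cC_Q\otimes V^{U_Q}\subseteq\cC\otimes V.
\]
Passing to a face enlarges $Q$ and shrinks $U_Q$. Therefore $\cC(V)$ is a subcomplex of $\cC\otimes V$. It depends additively on $V$.

An ordering of the types of vertices orients all simplices $G$-invariantly. This identifies $\cC(V)$ with the usual duality complex, whose $i$th term is $\bigoplus_{|J|=i}\Ind_{Q_J}^G(V^{U_{Q_J}})$, with $Q_J$ the standard parabolic subgroups. We use the following theorem about $G$ alone.

\begin{theorem}[Deligne--Lusztig \cite{DL82}]\label{thm:DL}
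If $V$ is a simple $\CC G$-module with character $\chi$, then $\bigoplus_iH^i(\cC(V))$ is a simple $\CC G$-module, and its character is $\pm D_G(\chi)$.
\end{theorem}

For a reference that includes the Suzuki and Ree groups, see \cite[Cor.~4.19]{CE04}. By that result, $V\mapsto\cC(V)$ is a self-equivalence of the bounded derived category of $\CC G$-modules. As $\CC G$ is semisimple, it sends simple modules to shifts of simple modules.

Now let $V$ be a $\CC A$-module with character $\chi$. The diagonal action of $A$ on $\cC\otimes V$ preserves $\cC(V)$. We let $\Lambda(\chi)$ be the generalized character of $A$ afforded by $\sum_i(-1)^iH^i(\cC(V))$, and we set
\[
\Sigma=\{g\in A\mid 1\neq g_\ell\in G\}.
\]

\begin{lemma}\label{lem:lefschetz}
If $\chi$ is rational-valued, then so is $\Lambda(\chi)$. If $\chi$ vanishes on $\Sigma$, then so does $\Lambda(\chi)$.
\end{lemma}

\begin{proof}
By the Hopf trace formula, for $g\in A$ we have
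\begin{equation}\label{eq:hopf}
\Lambda(\chi)(g)=\sum_{Q\,:\,Q^g=Q}\ \pm\frac1{|U_Q|}\sum_{u\in U_Q}\chi(gu).
\end{equation}
The sign is $(-1)^{|J|}$ times the sign by which $g$ acts on $\cC_Q$. This gives the first statement.

Suppose that $g\in\Sigma$ normalizes $Q$, and let $u\in U_Q$. The elements $gu$ and $g$ have the same image in $\langle g\rangle U_Q/U_Q$, so $(gu)_\ell\in g_\ell U_Q$. This coset lies in $G$. It does not contain $1$, because $U_Q$ is a $p$-group. Thus $gu\in\Sigma$, and the second statement follows from \eqref{eq:hopf}.
\end{proof}

\section{Semisimple characters in the principal block}\label{sec:semisimple}

\subsection{A generalized character of the automorphism group}

\begin{lemma}\label{lem:GG}
The character $\Gamma$ extends to a rational-valued character $\hat\Gamma$ of $A$ which vanishes on $\Sigma$.
\end{lemma}

\begin{proof}
Let $E'$ be the stabilizer in $TE$ of the nondegenerate character $\psi$. By (L1), $E'$ is a complement to $T$ in $TE$, so $A=G\rtimes E'$. Extend $\psi$ to the linear character $\hat\psi$ of $UE'$ that is trivial on $E'$, and put $\hat\Gamma=\Ind_{UE'}^A(\hat\psi)$. As $UE'\cap G=U$, the character $\hat\Gamma$ extends $\Gamma$, and no element of $\Sigma$ is conjugate into $UE'$. So $\hat\Gamma$ vanishes on $\Sigma$.

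Let $\sigma$ be a Galois automorphism. By (L1), $\psi^\sigma=\psi^t$ for some $t\in T$. The stabilizer of $\psi^\sigma$ in $TE$ is $E'$, and that of $\psi^t$ is $(E')^t$. Hence $t$ normalizes $E'$ and $\hat\psi^\sigma=\hat\psi^t$. It follows that $\hat\Gamma^\sigma=\hat\Gamma$.
\end{proof}

\begin{proposition}\label{prop:Xi}
There is a rational-valued generalized character $\Xi$ of $A$, vanishing on $\Sigma$, of the form $\Xi=\sum_{\chi\in\cY}\pm\chi$, where $1_A\in\cY\subseteq\Irr(A)$ and
\begin{equation}\label{eq:multfree}
\sum_{\chi\in\cY}\Res^A_G(\chi)=\sum_{(s)}\chi_s.
\end{equation}
\end{proposition}

\begin{proof}
Let $V$ afford $\hat\Gamma$, and let $Y$ be the $\CC A$-module $\bigoplus_iH^i(\cC(V))$. Decompose $V$ into simple $\CC G$-modules. By Theorem~\ref{thm:DL} and (L2), the restriction of $Y$ to $G$ has character $\sum_{(s)}\chi_s$, which is multiplicity-free. So $Y$ is multiplicity-free, its set $\cY$ of irreducible constituents satisfies \eqref{eq:multfree}, and $\Lambda(\hat\Gamma)=\sum_{\chi\in\cY}\pm\chi$.

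By Lemmas~\ref{lem:lefschetz} and~\ref{lem:GG}, $\Lambda(\hat\Gamma)$ is rational-valued and vanishes on $\Sigma$. By \eqref{eq:multfree}, exactly one $\eta\in\cY$ lies over $1_G$, and $\eta$ is linear. As $\cY$ is Galois-stable, $\eta$ is rational-valued, so $\eta^2=1_A$. Now take $\Xi=\eta\Lambda(\hat\Gamma)$ and replace $\cY$ by $\eta\cY$.
\end{proof}

\subsection{Counting degrees}

\begin{theorem}\label{thm:semisimple}
Assume that $\ell$ divides $|G|$. Then there is a nontrivial semisimple character $\theta\in\Irr(B_0(G))$ such that $\ell\nmid\theta(1)\,|A:A_\theta|$ and $\theta$ extends to a $\QQ_\ell$-valued character in $B_0(A_\theta)$.
\end{theorem}

\begin{proof}
Take $\Xi$ and $\cY$ from Proposition~\ref{prop:Xi}. By \eqref{eq:multfree}, each semisimple character $\theta$ lies under a unique member $\tilde\theta$ of $\cY$, and it has multiplicity one in $\Res^A_G(\tilde\theta)$. Put $\varepsilon_\theta=\langle\Xi,\tilde\theta\rangle=\pm1$. Since $\Xi$ is rational-valued, the group $A\times\Gal(\QQ^{\mathrm{ab}}/\QQ)$ permutes the semisimple characters, the map $\theta\mapsto\tilde\theta$ is equivariant, and $\varepsilon_\theta$ is constant on orbits.

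Let $\Theta$ be the set of nontrivial semisimple characters $\theta$ with $\tilde\theta\in\Irr(B_0(A))$. By (B1), it is a union of orbits. Apply Lemma~\ref{lem:count} to $\Xi$ and an element of order $\ell$ in $G$. The character $1_A$ contributes $\pm1$ to the sum, so
\begin{equation}\label{eq:count}
\sum_{\theta\in\Theta}\varepsilon_\theta\,\theta(1)\not\equiv0\pmod\ell.
\end{equation}

By (B3), we have $\Theta\subseteq\Irr(B_0(G))$. By Lemma~\ref{lem:BM} and (L2), the characters in $\Theta$ therefore have values in $\QQ_{\ell^a}$, where $\ell^a=|G|_\ell$. Let $P$ be a Sylow $\ell$-subgroup of $A$. The $\ell$-group $P\times\Gal(\QQ_{\ell^a}/\QQ_\ell)$ acts on $\Theta$ and preserves the summands in \eqref{eq:count}. Hence it fixes some $\theta\in\Theta$ of $\ell'$-degree. This $\theta$ is $\QQ_\ell$-valued, and $P\leq A_\theta$.

Let $\hat\theta\in\Irr(A_\theta)$ be the Clifford correspondent of $\tilde\theta$ over $\theta$. It extends $\theta$, by multiplicity one. A Galois automorphism that fixes $\theta$ also fixes $\tilde\theta$, and hence fixes $\hat\theta$. So $\hat\theta$ is $\QQ_\ell$-valued. Finally, Frobenius reciprocity and (B1) give
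\[
\langle\hat\theta,\delta_{A_\theta}\rangle=\langle\tilde\theta,\delta_A\rangle\neq0,
\]
so $\hat\theta$ lies in $B_0(A_\theta)$.
\end{proof}

\section{The Steinberg character and the principal block}\label{sec:steinberg}

If $\ell$ divides $|G:\mathrm O^{p'}(G)|$, the character given by Theorem~\ref{thm:semisimple} may be linear. We assume throughout this section that $\ell$ divides this index.

Since $\ell$ is odd, $G$ is of type $\mathrm A_{n-1}(\epsilon q)$ with $n\geq3$ or of type $\mathrm E_6(\epsilon q)$, and $\ell\mid(q-\epsilon)$. Here $\epsilon=1$ for the untwisted groups and $\epsilon=-1$ for the twisted ones. In these types the Weyl group $W$ has trivial center, and the nontrivial symmetry of the Dynkin diagram is $-w_0$, where $w_0$ is the longest element.

Let $F_p$ be the standard Frobenius map. It raises the elements of $\bT$ to the $p$th power and stabilizes each root subgroup. Put $A_1=G\langle F_p\rangle$. Then $|A:A_1|\leq2$, and $A_1$ preserves the types of parabolic subgroups.

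There is an $F$-stable maximal torus $\bT'$ on which $F$ acts by $t\mapsto t^{\epsilon q}$. For $\epsilon=1$ we take $\bT'=\bT$, and for $\epsilon=-1$ we twist $\bT$ by $w_0$. Set
\[
R=\{t\in\bT'\mid t^\ell=1\}.
\]
As $\epsilon q\equiv1\pmod\ell$, this is an $\ell$-subgroup of $G$.

\begin{lemma}\label{lem:fix}
Every $g\in\C_{A_1}(R)$ normalizes every parabolic subgroup of $G$ that contains $R$.
\end{lemma}

\begin{proof}
Since $\bG$ is adjoint, the character group $M$ of $\bT'$ is the root lattice, and that of $R$ is $M/\ell M$. Every root belongs to a basis of $M$, so no root is trivial on $R$. Hence $\C^\circ_\bG(R)=\bT'$. Moreover, $W$ acts faithfully on $R$, by Minkowski's lemma that the kernel of $\mathrm{GL}(M)\to\mathrm{GL}(M/\ell M)$ is torsion-free for odd $\ell$.

Let $Q=\bQ^F$ be a parabolic subgroup containing $R$. By the Schur--Zassenhaus theorem, $R$ lies in an $F$-stable Levi complement $\bL$ of $\bQ$. Then $\Z^\circ(\bL)\leq\C_\bG^\circ(R)=\bT'$, and so
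\[
\bT'\leq\C_\bG(\Z^\circ(\bL))=\bL\leq\bQ.
\]

Suppose that $\epsilon=-1$. Then $F$ maps each root subgroup relative to $\bT'$ to its opposite. As $\bQ$ is $F$-stable, this forces $\bQ=\bG$, and there is nothing to prove.

Suppose that $\epsilon=1$, and write $g=hF_p^i$ with $h\in G$. Since $F_p^i$ acts on $R$ as a power map and $g$ centralizes $R$, the element $h$ also acts on $R$ as a power map. So $h$ normalizes $\C_\bG^\circ(R)=\bT$. Its image in $W$ is central, because $W$ acts faithfully on $R$. Hence $h\in\bT$. Thus both $h$ and $F_p$ stabilize $\bT$ and all root subgroups, and so $g$ stabilizes $\bQ$.
\end{proof}

\begin{theorem}\label{thm:steinberg}
If $\ell$ divides $|G:\mathrm O^{p'}(G)|$, then the Steinberg character $\St_G$ extends to a rational-valued character in $B_0(A)$.
\end{theorem}

\begin{proof}
Put $\chi=\Lambda(1_A)$. By Theorem~\ref{thm:DL} and Lemma~\ref{lem:lefschetz}, this is a rational-valued irreducible character of $A$ extending $D_G(1_G)=\St_G$. Its degree is a power of $p$.

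An element $g\in A_1$ that stabilizes a simplex fixes each of its vertices, since these have distinct types. So \eqref{eq:hopf} becomes
\[
\chi(g)=\sum_J(-1)^{|J|}\pi_J(g),
\]
where $\pi_J(g)$ is the number of parabolic subgroups of type $J$ normalized by $g$.

Let $g\in\C_{A_1}(R)$. Then $R$ permutes the parabolic subgroups counted by $\pi_J(g)$. Parabolic subgroups are self-normalizing in $G$, so by Lemma~\ref{lem:fix} the fixed points of this action are precisely the parabolic subgroups of type $J$ that contain $R$. Their number does not depend on $g$. Hence $\pi_J(g)\equiv\pi_J(1)\pmod\ell$ for all $J$, and so $\chi(g)\equiv\chi(1)\pmod\ell$.

By Lemma~\ref{lem:central}, $\Res^A_{A_1}(\chi)$ lies in $B_0(A_1)$. By (B3) and Gallagher's theorem, $\mu\chi$ lies in $B_0(A)$ for some $\mu\in\Irr(A/A_1)$. As $|A:A_1|\leq2$, this extension of $\St_G$ is rational-valued.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

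It remains to restrict the characters constructed above to the simple group.

\begin{proof}[Proof of Theorem~\ref{thm:lie}]
Choose $G$ as in Section~\ref{sec:lie}, so that $S\leq G$ and $\Aut(S)=A$. The groups ${\mathrm B}_2(2)'$, ${\mathrm G}_2(2)'$ and ${}^2{\mathrm G}_2(3)'$ are regarded here as $\mathrm{PSL}_2(9)$, $\mathrm{PSU}_3(3)$ and $\mathrm{PSL}_2(8)$. If this changes the characteristic to $\ell$, then Theorem~\ref{thm:lmnt}(2) gives the result.

Suppose first that $\ell$ divides $|G:S|$, so that $S=\mathrm O^{p'}(G)$. The character $\St_G$ has $p$-power degree and $G/S$ is a $p'$-group. Hence $\varphi=\Res^G_S(\St_G)$ is irreducible and nonlinear. By Theorem~\ref{thm:steinberg}, it extends to a rational-valued character in $B_0(A)$. Thus it is $A$-invariant, and it lies in $B_0(S)$ by (B3).

Now suppose that $\ell\nmid|G:S|$. Take $\theta$ from Theorem~\ref{thm:semisimple} and put $\varphi=\Res^G_S(\theta)$. By that theorem and (B3), it suffices to show that $\varphi$ is irreducible and nonlinear and that $A_\varphi=A_\theta$.

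Assume that $S=\mathrm O^{p'}(G)$, and let $1_G\neq\mu\in\Irr(G/S)$. Then $\mu$ has $\ell'$-order, so it lies outside $B_0(G)$ by (L3) and Lemma~\ref{lem:BM}. Multiplication by $\mu$ permutes the blocks of $G$ and sends $B_0(G)$ to the block of $\mu$. So $\mu\theta$ lies outside $B_0(G)$, and in particular $\mu\theta\neq\theta$. As $G/S$ is abelian,
\[
\langle\varphi,\varphi\rangle=\sum_{\mu\in\Irr(G/S)}\langle\theta,\mu\theta\rangle=1.
\]
By Gallagher's theorem, $\theta$ is then the only character of $B_0(G)$ over $\varphi$. This gives $A_\varphi=A_\theta$. It also gives $\varphi\neq1_S$, because $\theta\neq1_G$. So $\varphi$ is nonlinear.

Finally, let $S$ be the Tits group, so that $A=G\cong G^*$ and $|G:S|=2$. We have $\theta=\chi_s$ for an $\ell$-element $s\neq1$, and $s$ lies in the simple subgroup of index $2$ in $G^*$. By Burnside's theorem \cite[Thm.~3.9]{Is76}, the class size of $s$ is not a power of $2$. So $\theta(1)$ is odd and greater than $1$, by (L2). Hence $\varphi$ is irreducible and nonlinear, and $A_\varphi=G=A_\theta$.
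\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $S$ be a nonabelian simple group of order divisible by $\ell$. By the classification of finite simple groups, either $S$ is covered by Theorem~\ref{thm:lmnt}(2), or it is of Lie type in characteristic different from $\ell$. In the second case, the $\Aut(S)$-orbit of the character $\varphi$ from Theorem~\ref{thm:lie} has the properties in Definition~\ref{def:star}. So $S$ always satisfies $(\star)$ for $(\QQ_\ell,\ell)$, and Theorem~\ref{thm:lmnt}(1) completes the proof.
\end{proof}

\begin{thebibliography}{LMNT}

\bibitem[BM89]{BM89}
{\sc M.~Brou\'e and J.~Michel}, Blocs et s\'eries de Lusztig dans un groupe r\'eductif fini. \emph{J. Reine Angew. Math.} {\bf 395} (1989), 56--67.

\bibitem[CE04]{CE04}
{\sc M.~Cabanes and M.~Enguehard}, \emph{Representation Theory of Finite Reductive Groups}. Cambridge University Press, Cambridge, 2004.

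\bibitem[Ca85]{Ca85}
{\sc R.~W. Carter}, \emph{Finite Groups of Lie Type: Conjugacy Classes and Complex Characters}. Wiley, New York, 1985.

\bibitem[CLT80]{CLT80}
{\sc C.~W. Curtis, G.~I. Lehrer and J.~Tits}, Spherical buildings and the character of the Steinberg representation. \emph{Invent. Math.} {\bf 58} (1980), 201--210.

\bibitem[DL76]{DL76}
{\sc P.~Deligne and G.~Lusztig}, Representations of reductive groups over finite fields. \emph{Ann. of Math. (2)} {\bf 103} (1976), 103--161.

\bibitem[DL82]{DL82}
{\sc P.~Deligne and G.~Lusztig}, Duality for representations of a reductive group over a finite field. \emph{J. Algebra} {\bf 74} (1982), 284--291.

\bibitem[DM94]{DM94}
{\sc F.~Digne and J.~Michel}, Groupes r\'eductifs non connexes. \emph{Ann. Sci. \'Ecole Norm. Sup. (4)} {\bf 27} (1994), 345--406.

\bibitem[GM20]{GM20}
{\sc M.~Geck and G.~Malle}, \emph{The Character Theory of Finite Groups of Lie Type}. Cambridge University Press, Cambridge, 2020.

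\bibitem[GLS98]{GLS98}
{\sc D.~Gorenstein, R.~Lyons and R.~Solomon}, \emph{The Classification of the Finite Simple Groups, Number 3}. American Mathematical Society, Providence, 1998.

\bibitem[Hi90]{Hi90}
{\sc G.~Hiss}, Regular and semisimple blocks of finite reductive groups. \emph{J. London Math. Soc. (2)} {\bf 41} (1990), 63--68.

\bibitem[Is76]{Is76}
{\sc I.~M. Isaacs}, \emph{Character Theory of Finite Groups}. Academic Press, New York, 1976.

\bibitem[LMNT]{LMNT}
{\sc R.~Lyons, J.~M. Mart\'inez, G.~Navarro and P.~H. Tiep}, Principal blocks, irreducible restriction, fields and degrees. arXiv:2507.22503 (2025).

\bibitem[Na98]{Na98}
{\sc G.~Navarro}, \emph{Characters and Blocks of Finite Groups}. Cambridge University Press, Cambridge, 1998.

\bibitem[NT10]{NT10}
{\sc G.~Navarro and P.~H. Tiep}, Degrees of rational characters of finite groups. \emph{Adv. Math.} {\bf 224} (2010), 1121--1142.

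\bibitem[RSF26]{RSF26}
{\sc L.~Ruhstorfer and A.~A. Schaeffer Fry}, Galois automorphisms and blocks covering unipotent blocks. arXiv:2602.14902 (2026).

\bibitem[Sc92]{Sc92}
{\sc P.~Schmid}, Extending the Steinberg representation. \emph{J. Algebra} {\bf 150} (1992), 254--256.

\bibitem[Sp12]{Sp12}
{\sc B.~Sp\"ath}, Inductive McKay condition in defining characteristic. \emph{Bull. London Math. Soc.} {\bf 44} (2012), 426--438.

\bibitem[Th70]{Th70}
{\sc J.~G. Thompson}, Normal $p$-complements and irreducible characters. \emph{J. Algebra} {\bf 14} (1970), 129--134.

\end{thebibliography}

\end{document}
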